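\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\mesh}{mesh}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[A short construction of universal spaces]
{A short construction of universal spaces for asymptotic and uniform dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define, by two explicit conditions, a set $\UU_n$ of arrays of real numbers.
With the sup metric it is a separable space with
$\asdim \UU_n=\udim \UU_n=n$. It contains a coarse copy of every separable metric
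space of asymptotic dimension at most $n$ and a uniform copy of every separable
metric space of uniform dimension at most $n$. This gives an elementary proof of
a theorem of Bell and Nag\'orko.
\end{abstract}

\maketitle

\section{Introduction}

We give a short construction of a separable metric space that is universal for
dimension $n$ at both large and small scales. The first universal spaces for
asymptotic dimension are due to Dranishnikov and Zarichnyi~\cite{DZ}, who treated
proper spaces of bounded geometry. The result proved here is the following theorem
of Bell and Nag\'orko~\cite{BN}.

\begin{theorem}\label{thm:main}
Let $n\ge 0$. There is a separable metric space $\UU_n$ with
\[
  \asdim \UU_n=\udim \UU_n=n
\]
that has the following two properties.
\begin{enumerate}
\item[a)] Every separable metric space $X$ with $\asdim X\le n$ is coarsely
  equivalent to a subset of $\UU_n$.
\item[b)] Every separable metric space $X$ with $\udim X\le n$ is uniformly
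  homeomorphic to a subset of $\UU_n$.
\end{enumerate}
\end{theorem}

The proof in~\cite{BN} represents $X$ by a limit of nerves. It then builds a
self-map of a complex with a relative lifting property and lifts the whole sequence
of nerves along an exhaustion. Dydak, Levin and Siegert~\cite{DLS} reproved part~a).
They map a wedge of all the spaces in question to the Urysohn space and apply a
coarse Marde\v{s}i\'c factorization theorem, which they prove by a double induction
on covers. For $n=0$ see also~\cite{MSD}. A recent preprint of Hume and
Patil~\cite{HP} concerns universal spaces for coarsely light maps; we have not seen
its text and make no comparison with it.

Our tool is the space of arrays with one row for each scale. A sequence of covers
of $X$ sends a point to the array whose $k$th row records how deep the point lies in
each member of the $k$th cover. We may choose the column in which a member is
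recorded, and this choice does not affect distances. So we attach an array $q_i$ to
each column $i$ in advance, and record each member in a column whose array is close
to the image of that member. The columns can be chosen greedily, and the dimension
of the target can be read off from its definition. No complexes, bonding maps or
factorization theorems are needed. The only theorem we quote is Lebesgue's covering
theorem, which shows that the dimensions are not less than $n$.

Several ingredients are borrowed. From~\cite{BN} we take the sup metric over a
geometric sequence of scales, the merging of sets near a base point, and the
reduction to spaces in which both dimensions are at most $n$. Cut-off distance
functions at all scales serve as coordinates in the embedding theorems of
Aharoni~\cite{Ah} and Assouad~\cite{As}. Listing every finite configuration
infinitely often is a familiar way to build universal objects, and it has a
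counterpart in the simplicial map with infinite fibers used in~\cite{BN}. The
contribution of this note is condition (U2) in Section~\ref{sec:universal},
together with the choice of columns that achieves it.

\section{Preliminaries}

Asymptotic dimension goes back to Gromov~\cite{Gr}. We use the same notions of
dimension as~\cite{BN}. All covers consist of non-empty open sets, and $B(x,r)$ is
an open ball. The \emph{mesh} of a cover is the supremum of the diameters of its
members. Its \emph{multiplicity} is the largest number of members that share a
point. We call a cover \emph{$r$-deep} if every ball of radius $r$ lies in one of
its members. An $r$-deep cover has Lebesgue number $r$, and a cover with Lebesgue
number $3r$ is $r$-deep, so either notion may be used below.

\begin{definition}
Let $X$ be a metric space.
\begin{enumerate}
\item $\udim X\le n$ if for every $s>0$ there are $r>0$ and an $r$-deep cover of
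  $X$ with mesh at most $s$ and multiplicity at most $n+1$.
\item $\asdim X\le n$ if for every $r>0$ there is an $r$-deep cover of $X$ with
  finite mesh and multiplicity at most $n+1$.
\end{enumerate}
\end{definition}

\begin{definition}
A map $f$ of metric spaces is a \emph{coarse embedding} if
\[
  \varrho_1(d(x,y))\le d(f(x),f(y))\le\varrho_2(d(x,y))
\]
for some non-decreasing $\varrho_1,\varrho_2\colon[0,\infty)\to[0,\infty)$ that tend
to infinity. It is then a coarse equivalence onto its image. The map $f$ is a
\emph{uniform embedding} if it is injective and both $f$ and $f^{-1}$ (on the image)
are uniformly continuous. It is then a uniform homeomorphism onto its image.
\end{definition}

\subsection{Arrays}

Let $\mathbb N=\{0,1,2,\dots\}$. An \emph{array} is a function
$z\colon\mathbb Z\times\mathbb N\to\mathbb R$ with $0\le z(k,i)\le 2^k$ for all $k$
and $i$. Its \emph{$k$th row} is $z(k,\cdot)$. The distance between two arrays is
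\[
  \|z-w\|=\sup_{k,i}|z(k,i)-w(k,i)|\in[0,\infty].
\]
We shall often use that \emph{the rows $j\le k$ contribute at most $2^k$ to this
supremum}.

Let $e$ be the array with $e(k,0)=2^k$ and $e(k,i)=0$ for $i>0$. Let $Q$ be the
countable set of arrays with rational entries that differ from $e$ in only finitely
many entries. Fix a list
\[
  q_0=e,\ q_1,\ q_2,\ \dots
\]
of $Q$ in which every element occurs infinitely often.

\section{Canonical maps}\label{sec:canonical}

In this section $X$ is a metric space with a base point $x_0$, and we assume that
both $\asdim X\le n$ and $\udim X\le n$.

\subsection{Sequences of covers}

\begin{lemma}\label{lem:covers}
There are numbers $s_k>0$ and covers $\cU_k$ of $X$ of multiplicity at most $n+1$,
indexed by $k\in\mathbb Z$, such that
\begin{enumerate}
\item[(C1)] $s_k\ge 2s_{k-1}$, $\mesh\cU_k\le s_k$, and $\cU_k$ is $2s_{k-1}$-deep;
\item[(C2)] if $k>0$, then only one member $V_k$ of $\cU_k$ meets $B(x_0,2s_{k-1})$.
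\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_0=1$. For $k=0,-1,-2,\dots$ in turn, use $\udim X\le n$ to choose $\cU_k$
with mesh at most $s_k$, and then choose $s_{k-1}$ small enough for (C1).

For $k=1,2,\dots$ in turn, use $\asdim X\le n$ to choose a $2s_{k-1}$-deep cover
with finite mesh. Replace the members that meet $B(x_0,2s_{k-1})$ by their union
$V_k$. The resulting cover $\cU_k$ is still $2s_{k-1}$-deep, its mesh is finite, and
its multiplicity has not increased. Choose $s_k$ large enough for (C1).
\end{proof}

\subsection{Labellings}

Fix covers as in Lemma~\ref{lem:covers}. A \emph{labelling} is a sequence of
injections $\ell_k\colon\cU_k\to\mathbb N$, $k\in\mathbb Z$. Its \emph{canonical map}
$F$ sends $x\in X$ to the array with entries
\[
  F(x)(k,\ell_k(U))=2^k\min\Bigl\{1,\ \frac{d(x,X\setminus U)}{2s_{k-1}}\Bigr\},
  \qquad U\in\cU_k,
\]
and all other entries zero. Here $d(x,\emptyset)=\infty$. The displayed entry is $0$
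if $x\notin U$, and it is $2^k$ if $B(x,2s_{k-1})\subset U$.

\begin{theorem}\label{thm:canonical}
Let $F$ be the canonical map of any labelling, let $x,y\in X$ and let
$k\in\mathbb Z$.
\begin{enumerate}
\item The $k$th row of $F(x)$ has at most $n+1$ non-zero entries, and one of them
  equals $2^k$.
\item If $d(x,y)\le s_k$, then $\|F(x)-F(y)\|\le 2^k$.
\item If $d(x,y)>s_k$, then $\|F(x)-F(y)\|\ge 2^k$.
\end{enumerate}
In particular, $F$ is both a coarse embedding and a uniform embedding.
\end{theorem}

\begin{proof}
The point $x$ lies in at most $n+1$ members of $\cU_k$, and one of them, say $U$,
contains $B(x,2s_{k-1})$. This gives~(1). If $d(x,y)>s_k$, then $y\notin U$, so the
entries of $F(x)$ and $F(y)$ at $(k,\ell_k(U))$ are $2^k$ and $0$. This gives~(3).
For~(2) only the rows $j>k$ need checking. Each entry in such a row is a Lipschitz
function on $X$ with constant $2^{j-1}/s_{j-1}$, which is at most $2^k/s_k$ by (C1).

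By (C1), $s_k\to0$ as $k\to-\infty$ and $s_k\to\infty$ as $k\to\infty$. Put
$\varrho(0)=0$ and $\varrho(t)=2^k$ for $s_{k-1}<t\le s_k$. Then (2) and (3) give
\begin{equation}\label{eq:rho}
  \tfrac12\varrho(d(x,y))\le\|F(x)-F(y)\|\le\varrho(d(x,y)).
\end{equation}
The function $\varrho$ is non-decreasing, is positive and finite on $(0,\infty)$,
and tends to $0$ at $0$ and to $\infty$ at $\infty$. The last assertion follows.
\end{proof}

\section{Construction of universal spaces}\label{sec:universal}

\begin{definition}
Let $\UU_n$ be the set of arrays $z$ such that, for every $k\in\mathbb Z$,
\begin{enumerate}
\item[(U1)] the $k$th row of $z$ has at most $n+1$ non-zero entries, and one of them
  equals~$2^k$;
\item[(U2)] if $z(k,i)\ne0$, then $\|z-q_i\|\le 2^{k+1}$.
\end{enumerate}
\end{definition}

Every $z\in\UU_n$ is at finite distance from some $q_i$, hence from $e$. So
$\|z-w\|$ is a metric on $\UU_n$.

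\begin{lemma}\label{lem:dimension}
The space $\UU_n$ is separable, $\asdim\UU_n\le n$, and $\udim\UU_n\le n$.
\end{lemma}

\begin{proof}
Fix $k$ and consider the non-empty sets among the open sets
\[
  O_{k,i}=\{z\in\UU_n : z(k,i)>0\},\qquad i\in\mathbb N.
\]
By (U1) they form a cover of multiplicity at most $n+1$. It is $2^k$-deep, because
$z(k,i)=2^k$ implies $B(z,2^k)\subset O_{k,i}$. By (U2) its mesh is at most
$2^{k+2}$. Letting $k\to\infty$ and $k\to-\infty$ gives the two bounds. One point
from each non-empty $O_{k,i}$, over all $k$ and $i$, gives a countable dense set.
\end{proof}

\begin{theorem}\label{thm:labelling}
If the space $X$ of Section~\ref{sec:canonical} is separable, then there is a
labelling whose canonical map takes values in $\UU_n$.
\end{theorem}

We prove this in Section~\ref{sec:labelling}, after deducing the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
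By Theorems~\ref{thm:canonical} and~\ref{thm:labelling}, a separable metric space
with both dimensions at most $n$ has a map to $\UU_n$ that is a coarse embedding and
a uniform embedding.

a) Let $Y$ be a maximal subset of $X$ whose points are at mutual distances at
least~$1$. Then $Y$ is separable and $\asdim Y\le\asdim X\le n$. The cover by
singletons shows that $\udim Y\le0$. Hence $Y$ embeds coarsely in $\UU_n$. So does
$X$, since by maximality there is a map $X\to Y$ that moves points by less than~$1$.

b) Replace the metric $d$ of $X$ by $\min\{d,1\}$. The identity is a uniform
homeomorphism, so we still have $\udim X\le n$, and now the cover $\{X\}$ shows that
$\asdim X\le0$. Hence $X$ embeds uniformly in $\UU_n$.

In view of Lemma~\ref{lem:dimension}, it remains to bound the dimensions from below.
Both dimensions of $\mathbb R^n$ are at most $n$, as one sees by rescaling the cover
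by open vertex stars of a periodic triangulation. So there is a continuous coarse
embedding $\mathbb R^n\to\UU_n$. Under it, a cover of $\UU_n$ with finite mesh pulls
back to an open cover of $\mathbb R^n$ with finite mesh. Lebesgue's covering theorem
says that an open cover of an $n$-cube in which no member meets two opposite faces
has multiplicity at least $n+1$ (see~\cite[Chapter~IV]{HW}). Applying it to a large
cube, we find that every cover of $\UU_n$ with finite mesh has multiplicity at least
$n+1$. Thus neither dimension of $\UU_n$ is less than~$n$.
\end{proof}

\subsection{Construction of a labelling}\label{sec:labelling}

\begin{proof}[Proof of Theorem~\ref{thm:labelling}]
Condition (U1) holds for every labelling, by Theorem~\ref{thm:canonical}(1). We
shall choose the labels so that
\begin{equation}\tag{$*$}
  \text{each } U\in\cU_k \text{ contains a point } x \text{ with }
  \|F(x)-q_{\ell_k(U)}\|\le 2^k.
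\end{equation}
This implies (U2). Indeed, if $F(y)(k,i)\ne0$, then $i=\ell_k(U)$ for some
$U\in\cU_k$ containing $y$. For the point $x$ in $(*)$ we have $d(x,y)\le s_k$, so
Theorem~\ref{thm:canonical}(2) gives $\|F(y)-q_i\|\le 2^k+2^k$.

Note that the $k$th row of $F(x)$ is determined as soon as the members of $\cU_k$
that contain $x$ are labelled, since all other members contribute zeros.

First put $\ell_k(V_k)=0$ for all $k>0$. If $k>0$ and $d(x,x_0)<2s_{k-1}$, then by
(C2) the only member of $\cU_k$ that contains $x$ is $V_k$. By (C1) it contains
$B(x,2s_{k-1})$, so the $k$th row of $F(x)$ is that of $e$. For a given $x$ this
applies to all large $k$. For $x=x_0$ it applies to all $k>0$. Hence
$\|F(x_0)-q_0\|\le1$, and $(*)$ holds for the sets $V_k$.

Extend $x_0$ to a dense sequence $x_0,x_1,x_2,\dots$ in $X$. At stage
$m=0,1,2,\dots$ we label all sets that contain $x_m$ and have no label yet. For
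large $k$ there are none in $\cU_k$, and we go through the remaining $k$ in
decreasing order.

When we reach $k$, the rows $j>k$ of $F(x_m)$ are determined. Each has at most $n+1$
non-zero entries, and all but finitely many of them agree with the rows of $e$. So
in these rows $F(x_m)$ differs from $e$ in only finitely many entries. Round those
entries of $F(x_m)$ down to integer multiples of $2^k$, and substitute them into
$e$. This gives an array $q\in Q$. The rows $j\le k$ contribute at most $2^k$ to any
distance, so
\[
  \|F(x_m)-q\|\le 2^k
\]
whatever labels are chosen later. Give the unlabelled members of $\cU_k$ that
contain $x_m$ distinct labels $i$ with $q_i=q$, not yet used in $\cU_k$. This is
possible because $q$ occurs infinitely often in the list, while only finitely many
members of $\cU_k$ have labels so far: each of them contains one of
$x_0,\dots,x_m$. The newly labelled sets satisfy $(*)$ with $x=x_m$.

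Every member of every $\cU_k$ is open and non-empty, so it contains some $x_m$ and
receives a label.
\end{proof}

\begin{remark}
The space in~\cite{BN} is self-similar, and this can be arranged here too. The
bijection of arrays given by $(\sigma z)(k,i)=2z(k-1,i)$ doubles distances, fixes
$e$ and permutes $Q$. Nothing above requires the same list of $Q$ in different rows,
so we may replace $q_i$ by $\sigma^kq_i$ in (U2) and $(*)$. Then $\sigma$ maps
$\UU_n$ onto itself.
\end{remark}

\begin{remark}
Bell and Nag\'orko ask for an analogue of their construction for the asymptotic
Assouad--Nagata dimension. Our proof gives one for the Assouad--Nagata dimension,
up to snowflaking. Recall that this dimension is at most $n$ if there is $c>0$ such
that for every $r>0$ there is an $r$-deep cover with mesh at most $cr$ and
multiplicity at most $n+1$. The proof of Lemma~\ref{lem:dimension} shows that
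$\UU_n$ has this property. If a separable space $X$ has it, then
Lemma~\ref{lem:covers} holds with $s_k=a^k$, where $a=4c+4$, because the merged set
has diameter at most $(2c+2)r$ for $r=2a^{k-1}$. With $\alpha=\log_a2$,
inequality~\eqref{eq:rho} then gives
\[
  \tfrac12\,d(x,y)^\alpha\le\|F(x)-F(y)\|\le 2\,d(x,y)^\alpha .
\]
So $(X,d^\alpha)$ has a bi-Lipschitz embedding in $\UU_n$. Compare the theorem of
Lang and Schlichenmaier~\cite{LS}, in which the target is a product of $n+1$ trees.
We do not claim that $\alpha$ can be taken equal to~$1$.
\end{remark}

\end{document}
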